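\documentclass[11pt]{amsart}

\usepackage{amssymb, amsfonts, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}_{\{ #1 \}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cz}{\mathcal{C}_0}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lx}{\mathcal{L}}
\newcommand{\law}{\overset{law}{=}}
\newcommand{\nshk}{n^{\mathrm{shk}}_t}

\title{ASEP fluctuations at shocks of every strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exclusion process, duality, KPZ universality, second class particle, shock fluctuations, Tracy-Widom law}

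\begin{document}

\begin{abstract}
We study the asymmetric simple exclusion process, with any fixed asymmetry, started from a deterministic configuration whose density jumps up from $\rho_-$ to $\rho_+$. The densities stay away from $0$ and $1$ and may depend on the observation time $t$.

We prove that the limit law of a particle at the shock is a product of two GOE Tracy-Widom distribution functions if and only if $t^{1/3}(\rho_+-\rho_-)\to\infty$. In that case the second class particle is located by a weighted difference of the two Tracy-Widom variables. Such laws were known for totally asymmetric jumps with fixed densities, and in a double limit. We also treat the meeting of any number of characteristics, with general data at their feet.

The proofs use self-duality, a comparison with the totally asymmetric process that is uniform in the density, and a barrier argument.
\end{abstract}

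\maketitle

\section{Introduction}

Fix $q\geq 0$ and put $p=1+q$. In the asymmetric simple exclusion process (ASEP), particles on $\Z$ attempt to jump one step to the right at rate $p$ and one step to the left at rate $q$. An attempt is cancelled when its target is occupied. Every nearest neighbour exclusion process with a drift to the right takes this form after a change of the time unit. The case $q=0$ is TASEP. We label the particles from right to left and write $X_t(n)$ for their positions, with $X_0(1)<0\leq X_0(0)$.

Let $\rho_-\leq\rho_+$ be two densities in a fixed compact subset of $(0,1)$. Both the densities and the initial configuration may depend on the time $t$ at which the system is observed. The configuration is deterministic and satisfies, for both signs,
\begin{equation}\label{eqn:ID}
\lim_{t\to\infty}\;\sup_{x\geq1}\;\frac{\big|\#\{\text{particles between $0$ and $\pm x$ at time $0$}\}-\rho_\pm x\big|}{(t+x)^{1/3}}=0.
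\end{equation}
On large scales the density obeys Burgers' equation with flux $\rho(1-\rho)$. The jump in density persists as a shock. Its speed, and the label of the particle that reaches it at time $t$, are\footnote{We omit the rounding of sites, labels and heights to allowed integer values. It changes heights by $O(1)$.}
$$\nu=1-\rho_--\rho_+\qquad\text{and}\qquad \nshk=\rho_-\rho_+\,t .$$

\subsection{The strength of a shock}
The size of the jump on the Kardar-Parisi-Zhang (KPZ) scale is
$$\beta=(\rho_+-\rho_-)\,(t/2)^{1/3}.$$
The shock is soft when $\beta$ is bounded, and hard when $\beta$ has order $t^{1/3}$. Quastel and Rahman \cite{QR} considered TASEP with $\rho_-+\rho_+=1$. They proved that if $t\to\infty$ with $\beta$ fixed, and afterwards $\beta\to\infty$, then $\pr{X_t(\nshk)\geq -at^{1/3}}$ tends to $F_1(2a)^2$. Here $F_1$ is the GOE Tracy-Widom distribution function. Our first result finds the exact range of validity of this product law, for every asymmetry. Put
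$$\sigma_\pm=\big(\rho_\pm(1-\rho_\pm)/2\big)^{2/3}.$$

\begin{thm}\label{thm:1}
Consider ASEP with any fixed $q\geq0$ and with initial data satisfying \eqref{eqn:ID}. Then
$$\lim_{t\to\infty}\Big(\pr{X_t(\nshk)\geq\nu t-at^{1/3}}-F_1\Big(\frac{\rho_-a}{\sigma_-}\Big)\,F_1\Big(\frac{\rho_+a}{\sigma_+}\Big)\Big)=0\quad\text{for every }a\in\R$$
if and only if $\beta\to\infty$ as $t\to\infty$.
\end{thm}

If $\rho_\pm\to1/2$ then $\sigma_\pm\to1/4$ and the product is $F_1(2a)^2$. For $q>0$ the theorem appears to be new already when the densities are fixed. It follows from two results on height functions. Theorem \ref{thm:2} gives the limit law along one characteristic, whose direction may vary with $t$. Theorem \ref{thm:3} shows that different characteristics contribute independently, and that their contributions combine by a maximum.

\subsection{Large time limit along one characteristic}
A \emph{height function} is a map $f:\Z\to\Z$ with steps $\pm1$ and with $f(0)$ even, interpolated linearly. Site $x$ is occupied when $f(x+1)-f(x)=1$. Under ASEP a local maximum drops by $2$ at rate $p$ and a local minimum rises by $2$ at rate $q$. We write $f_s$ for the height function at time $s$ started from $f$. Unless stated otherwise, all initial data are driven by the same Poisson clocks. This is the basic coupling.

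Let $m=m(t)$ be a slope that converges to some $\bar m\in(-1,1)$. It corresponds to the density $(1+m)/2$. The macroscopic height of slope $m$ that vanishes at the origin at time $t$ is
$$\ell(x,s)=mx+\tfrac12(1-m^2)(t-s).$$
Its characteristic through that point is the line $x=m(t-s)$. We rescale around this line:
\begin{equation}\label{eqn:hat}
\hat f_s(y)=t^{-1/3}\big[f_s(x)-\ell(x,s)\big]\quad\text{at}\quad x=m(t-s)+yt^{2/3}.
\end{equation}
In particular $\hat f_t(0)=t^{-1/3}f_t(0)$.

Let $\psi:\R\to[-\infty,\infty)$ be upper semicontinuous and not identically $-\infty$. A deterministic height function $\phi$, depending on $t$, is \emph{admissible with slope $m$ and profile $\psi$} if $\hat\phi_0(y)\leq C(1+|y|)$ for a constant $C$, and $\hat\phi_0\to\psi$ in the sense of hypographs. The latter means that $\limsup\hat\phi_0(y_t)\leq\psi(y)$ whenever $y_t\to y$, and that for each $y$ there is such a sequence with $\hat\phi_0(y_t)\to\psi(y)$. This is the class of initial data used for the KPZ fixed point in \cite{MQR}. With $\A_2$ the stationary $\mathrm{Airy}_2$ process, define
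$$\A^{\bar m}(y)=\alpha\,\A_2\big(y/\sqrt{2\alpha}\big)-\frac{y^2}{2},\qquad \alpha=2^{-1/3}(1-\bar m^2)^{2/3}.$$

\begin{thm}\label{thm:2}
If $\phi$ is admissible with slope $m\to\bar m$ and profile $\psi$, then $t^{-1/3}\phi_t(0)$ converges in law to $\max_y\{\psi(y)+\A^{\bar m}(y)\}$.
\end{thm}

For a slope that does not depend on $t$, this is contained in the work of Aggarwal, Corwin and Hegde \cite{ACH2}. What is new is that $m$ may converge arbitrarily slowly. This is needed for shocks that lie between the soft and the hard regimes.

By Johansson's identity \cite{J, CQR}, $2^{2/3}\max_y\{\A_2(y)-y^2\}$ has distribution function $F_1$. So if $\psi=0$ and $\bar m=2\rho-1$, the limit in Theorem \ref{thm:2} is
\begin{equation}\label{eqn:GOE}
\max_y\A^{\bar m}(y)\;\law\;2^{-2/3}\alpha\,\xi\;=\;2\big(\rho(1-\rho)/2\big)^{2/3}\,\xi,
\end{equation}
where $\xi$ is a GOE Tracy-Widom random variable.

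\subsection{The meeting of characteristics}
The next theorem is the main result of the paper. We write $o_p(1)$ for a term that tends to zero in probability and $O_p(1)$ for a tight one.

\begin{thm}\label{thm:3}
For $1\leq i\leq k$, let $\phi^i$ be admissible with slope $m_i\to\bar m_i$ and profile $\psi_i$. Suppose that $t^{1/3}|m_i-m_j|\to\infty$ for all $i\neq j$.
\begin{enumerate}
\item The variables $t^{-1/3}\phi^i_t(0)$ converge jointly in law to independent random variables, distributed as $\max_y\{\psi_i(y)+\A^{\bar m_i}(y)\}$.
\item Let $c_i=c_i(t)$ be even integers and let $h_0=\max_i(\phi^i+c_i)$. For any deterministic $x=o(t^{2/3})$,
$$h_t(x)=\max_{1\leq i\leq k}\big\{\phi^i_t(0)+m_ix+c_i\big\}+o_p(t^{1/3}).$$
\end{enumerate}
\end{thm}

For the data \eqref{eqn:ID} this describes the neighbourhood of the shock. Let $N_t(x)=\max\{n:X_t(n)\geq x\}$. Let $Q_t$ be the position of a second class particle started at the origin. That is, $Q_t$ is the one site at which the two coupled systems, started with the origin empty and with the origin occupied, differ at time $t$.

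\begin{thm}\label{thm:4}
Assume \eqref{eqn:ID} and $\beta\to\infty$. There are random variables $\xi_-$ and $\xi_+$, depending on $t$ and converging in law to two independent GOE Tracy-Widom variables, such that for any deterministic $x=o(t^{2/3})$,
\begin{equation}\label{eqn:count}
N_t(\nu t+x)=\nshk-\max_{\pm}\big\{\rho_\pm x+\sigma_\pm t^{1/3}\xi_\pm\big\}+o_p(t^{1/3}).
\end{equation}
The second class particle sits where the two lines cross:
\begin{equation}\label{eqn:second}
(\rho_+-\rho_-)\,\frac{Q_t-\nu t}{t^{1/3}}=\sigma_-\xi_--\sigma_+\xi_++o_p(1).
\end{equation}
\end{thm}

\subsection{Remarks on the theorems}
Take $\phi^i(x)=m_ix+\frac12(1-m_i^2)t+O(1)$ and $c_i=0$ in Theorem \ref{thm:3}. Then $k-1$ shocks merge at the origin at time $t$, and
$$\pr{h_t(0)\leq at^{1/3}}\longrightarrow\prod_{i=1}^kF_1\big(2(1-\bar m_i^2)^{-2/3}a\big).$$
One may also take a wedge, $\phi^i(x)=\frac12(1+m_i^2)t-|x-m_it|$. Its profile is $0$ at the origin and $-\infty$ elsewhere, and it contributes a GUE Tracy-Widom factor. Thus the $\mathrm{GUE}\times\mathrm{GUE}$ and $\mathrm{GUE}\times\mathrm{GOE}$ laws, which go back to \cite{FN1} for TASEP, hold at the corresponding ASEP shocks.

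The error $o(t^{1/3})$ in \eqref{eqn:ID} cannot be relaxed to $O(t^{1/3})$. Indeed, a constant $c_i$ of order $t^{1/3}$ shifts one of the factors.

We do not treat densities that tend to $0$ or $1$, an asymmetry that vanishes with $t$, or jumps of longer range. We obtain no rate of convergence.

\subsection{An overview of the proof}
TASEP commutes with taking the maximum of height functions. This gives it a variational formula and geodesics, on which most work on its shocks relies. ASEP has neither.

Our substitute for the variational formula is an exact identity in law, in which the maximum is perturbed by independent geometric variables (Lemma \ref{lem:duality}). To prove Theorem \ref{thm:2} we place a random walk between an ASEP run for time $s$ and a reflected TASEP run for time $t-s$. By duality, the derivative in $s$ comes only from sites where all three paths nearly touch while staying ordered. Such a site has probability $O(t^{-2})$. So the derivative is negligible, and ASEP inherits the limit of TASEP.

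For Theorem \ref{thm:3} we change the clocks outside a tube around a characteristic. We also lower the initial data of one copy and raise that of the other, far from the foot of the characteristic. This does not alter the limit law, but it forces the two copies to be ordered on the walls of the tube, and hence inside it. It follows that the height depends, up to $o_p(t^{1/3})$, only on the clocks in the tube. Different tubes overlap only during a short final time interval, which can be neglected. Finally, monotonicity bounds the height at the shock from below by the maximum, while duality and Harris' inequality give the matching upper bound in law.

The only asymptotic result from integrable probability that we use is the convergence of exponential last passage percolation to the $\mathrm{Airy}_2$ process, in the form proved in \cite{DNV}.

\subsection{Review of literature}
With Bernoulli initial data, the ASEP shock has Gaussian fluctuations of order $t^{1/2}$ \cite{FF}. Product laws on the scale $t^{1/3}$ were discovered for TASEP by Ferrari and Nejjar \cite{FN1}, who also introduced the soft shock \cite{FN2}. For TASEP with two fixed densities, the product law is in \cite{N1} and the law of the second class particle is in \cite{FGN}. See \cite{FN4, Z} for extensions and \cite{FN3} for the merger of two shocks. Ferrari and Gernholt \cite{FG} prove that TASEP heights at distinct fixed densities decouple, and they note that their tools are not fully available for ASEP. A decoupling result for the KPZ fixed point is in \cite{DS}.

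For $q>0$, Nejjar \cite{N2, N3} obtained KPZ statistics at shocks where the density jumps from $0$ to $1$. Aggarwal, Corwin and Hegde proved that ASEP converges to the directed landscape and to the KPZ fixed point around any fixed direction \cite{ACH1, ACH2}. They deduced decoupling in the double limit $t\to\infty$, then $\beta\to\infty$ \cite[Corollary 2.15]{ACH1}. These results concern a single window of width $O(t^{2/3})$. When $\beta\to\infty$ together with $t$, the two characteristics of a shock do not stay in one such window.

Several ideas below are borrowed. Comparing the ASEP and TASEP semigroups against the Bernoulli measure, and relating discrete gradients to the location of a maximum, is the strategy of Quastel and Sarkar \cite{QS}. We estimate the error differently and use no result from that paper. The passage from random walk initial data to deterministic data is in the spirit of \cite{QS, ACH2}. Our duality function is a height function version of the $q$-Krawtchouk duality of \cite{CFG}, and the same product is the Hall-Littlewood Gibbs weight of \cite{CD}. Lemma \ref{lem:tent} is a form of the exponential identity used in \cite{EJS, LS}, and is related to the antishock measures of \cite{BeS}. Lemma \ref{lem:slow} is the slow decorrelation argument of \cite{CFP}. The bound on the rank of the second class particle in Section \ref{sec:thm4} is due to Bal\'azs and Sepp\"al\"ainen \cite{BaS}. A different localization of ASEP, based on second class particle bounds, is used in \cite{ACS}.

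\section{Duality and stationary estimates}\label{sec:tools}

Throughout, $\delta=t^{-1/3}$, $\tau=q/p\in[0,1)$ and $M(u)=\sup u$. Limits are taken along an arbitrary sequence of times. Constants may depend on $q$, and are uniform over slopes in compact subsets of $(-1,1)$. Random initial data are independent of the clocks.

\subsection{The basic coupling}
Each $x\in\Z$ carries a clock of rate $p$, which flips a local maximum at $x$, and a clock of rate $q$, which flips a local minimum. Let $\Lx_x$ be the generator of these two flips. The law of the dynamics is invariant under translations and under $x\mapsto-x$.

Let $f^N_s$ be the evolution that uses only the clocks at $|x|\leq N$. Given $f$, it is a finite Markov chain. Infinitely many sites on each side have no ring before time $s$, so $f^N_s(x)=f_s(x)$ for large $N$. Also, $|f^N_s(x)-f(x)|$ is at most twice the number of rings at $x$, which is almost surely $o(|x|)$.

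We use two monotonicity properties.
\begin{itemize}
\item[(M1)] If $f\leq g$ then $f_s\leq g_s$. Moreover, $f_s(x)$ is decreasing in the set of rate $p$ rings and increasing in the set of rate $q$ rings.
\item[(M2)] If $f-g$ is nondecreasing then so is $f_s-g_s$. If no upward step of $f-g$ lies to the left of a downward step, then the same holds for $f_s-g_s$.
\end{itemize}
For (M1), note that the two flips replace $f(x)$ by $\max_\pm f(x\pm1)-1$ and by $\min_\pm f(x\pm1)+1$. For (M2), note that a ring sorts two adjacent sites in the same order in both configurations. So discrepancies are never created, and discrepancies of opposite signs annihilate rather than cross.

The following standard fact turns inequalities into approximate equalities.

\begin{lem}\label{lem:squeeze}
If $X_t\geq Y_t-o_p(1)$, and $X_t$ and $Y_t$ converge in law to the same real random variable, then $X_t-Y_t=o_p(1)$.
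\end{lem}

\begin{proof}
The mean and the negative part of $\arctan X_t-\arctan Y_t$ tend to zero. So this difference tends to zero in $L^1$. Now use tightness.
\end{proof}

\subsection{A variational formula in law}
Let $\zeta_x$, $x\in\Z$, be independent of each other and of everything else, with values in $\{0,1,\ldots\}$ and $\pr{\zeta_x\geq n}=\tau^n$. For height functions with $\limsup_{|x|\to\infty}(f+g)(x)/|x|<0$, define
$$\langle f,g\rangle=\max\big\{f(x)+g(x)+2\zeta_x\;:\;\text{site $x-1$ is occupied in both $f$ and $g$}\big\}.$$
The leftmost maximizer of $f+g$ is one of the allowed points $x$. Therefore
\begin{equation}\label{eqn:soft}
M(f+g)\leq\langle f,g\rangle\leq\max_{x\in\Z}\{f(x)+g(x)+2\zeta_x\}.
\end{equation}
Let $W(f,g)$ be the probability, over $\zeta$, that $\langle f,g\rangle\leq0$. It vanishes unless $\Delta=-(f+g)/2$ is nonnegative. In that case
\begin{equation}\label{eqn:W}
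W(f,g)=\prod_{x\,:\,\Delta(x)=\Delta(x-1)-1}\big(1-\tau^{\Delta(x-1)}\big).
\end{equation}

\begin{lem}[Duality lemma]\label{lem:duality}
For every $x$, applying $\Lx_x$ to $W$ in the variable $f$ gives the same result as applying it in the variable $g$. Consequently $\langle f_s,g\rangle\law\langle f,g_s\rangle$.
\end{lem}

\begin{proof}
Put $n=\Delta(x-1)$. If $n<0$ then $W=0$ before and after any flip at $x$, so let $n\geq0$. Only the factors of \eqref{eqn:W} from the two steps adjacent to $x$ can change. We read $\tau^0$ as $1$.

If $g$ has two upward steps there and $f$ has a local extremum, these factors give $1-\tau^n$ for both types of extremum. If $g$ has two downward steps, they give $1$. By symmetry, both generators vanish unless $f$ and $g$ each have an extremum at $x$. Write $\wedge$ for a local maximum and $\vee$ for a local minimum. The factors then give
$$1-\tau^n\ \text{ for }(\wedge,\wedge),\qquad 1\ \text{ for }(\wedge,\vee)\text{ and }(\vee,\wedge),\qquad 1-\tau^{n+1}\ \text{ for }(\vee,\vee).$$
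For $(\wedge,\wedge)$ and $(\vee,\vee)$ the claim holds by symmetry. In the mixed cases it reads $p\tau^{n+1}=q\tau^n$, which is true.

It follows that $\E{W(f^N_s,g-a)}=\E{W(f,g^N_s-a)}$ for all even $a$. That is, $\langle f^N_s,g\rangle\law\langle f,g^N_s\rangle$. The numbers of rings and the $\zeta_x$ are $o(|x|)$, so both maxima are attained in a finite random set that does not depend on $N$. Let $N\to\infty$.
\end{proof}

Let $w(x)=-|x|$ be the wedge, and suppose that $\limsup f(x)/|x|<1$. Listing the particles of $f$ to the left of the origin shows that $\langle f,w\rangle=f(0)+2\chi$, where $\chi$ has the law of $\max_{j\geq0}(\zeta_j-j)$ whatever $f$ is. Hence
\begin{equation}\label{eqn:onepoint}
f_s(0)+2\chi\;\law\;\langle f,w_s\rangle,
\end{equation}
where $\chi\geq0$ is independent of $f_s$ and $\pr{\chi\geq n}\leq\tau^n/(1-\tau)$.

The variables $\zeta_x$ do not matter on the KPZ scale. Let $x_0$ be deterministic and let $u(y)=\delta\,(f+g)(x_0+yt^{2/3})$. By a union bound over $x$, with probability tending to one,
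\begin{equation}\label{eqn:soft2}
\delta\max_{x\in\Z}\{f(x)+g(x)+2\zeta_x\}\leq\sup_y\big\{u(y)+t^{-1/6}(1+|y|)\big\}.
\end{equation}
The right side is $M(u)+o_p(1)$ provided that $M(u)\geq-O_p(1)$ and $\sup_y\{u(y)+|y|/2\}\leq O_p(1)$.

\subsection{Tents and stationary processes}
A \emph{tent} with slopes $m_1>m_2$ and peak $z$ is a random height function with a deterministic value at $z$ and independent steps. The steps have mean $m_1$ to the left of $z$ and mean $m_2$ to the right. Let $\pi_z$ be the law of its particle configuration. Put
$$e_u(x,s)=ux-\tfrac12(1-u^2)s,\qquad\theta=\int_{m_2}^{m_1}\frac{du}{1-u^2}.$$
The next lemma says that an exponential tilt turns an evolved tent back into a tent, with its peak wherever we like.

\begin{lem}\label{lem:tent}
Let $f$ be such a tent, and let $\eta_s$ be the particle configuration of $f_s$. For every $x\in\Z$ and every bounded measurable $\varphi$,
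$$\E{e^{\theta(f_s(x)-f(z))}\varphi(\eta_s)}=\exp\Big\{\int_{m_2}^{m_1}\frac{e_u(x-z,s)}{1-u^2}\,du\Big\}\int\varphi\,d\pi_x.$$
\end{lem}

\begin{proof}
Tilting a step of mean $m_2$ by $e^{\theta\cdot\text{step}}$ gives a step of mean $m_1$. The normalizing constant is $\exp\int_{m_2}^{m_1}u(1-u^2)^{-1}du$. The opposite tilt reverses this. So the lemma holds for $s=0$, and it remains to treat $x=z$.

The operators $\varphi\mapsto\E{e^{\theta(f_s(x)-f_0(x))}\varphi(\eta_s)\mid\eta_0}$ form a semigroup. Its generator $\tilde\Lx$ is the ASEP generator with the two jump terms at $x$ multiplied by $e^{\mp2\theta}$. This is a bounded perturbation, so local functions are a core \cite{Lig}.

Let $\rho_i=(1+m_i)/2$. The measure $\pi_x$ is invariant under flips at $x'\neq x$. At $x$ it satisfies $\pi_x(\vee)=e^{-2\theta}\pi_x(\wedge)$. In both cases, the part of $\tilde\Lx$ at $x'$ contributes to $\int\tilde\Lx\varphi\,d\pi_x$ the amount
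$$(p-q)\int\varphi\,\big(\ind{\vee\text{ at }x'}-\ind{\wedge\text{ at }x'}\big)\,d\pi_x=\int\varphi\,\big(\eta(x')-\eta(x'-1)\big)\,d\pi_x.$$
For local $\varphi$ the sum over $x'$ telescopes to $(\rho_2-\rho_1)\int\varphi\,d\pi_x$. So the semigroup multiplies $\pi_x$ by $e^{-(m_1-m_2)s/2}$, as claimed.
\end{proof}

For $K\in\R$, let $b^K$ be a height function with independent steps of mean $m+K\delta$, pinned so that $b^K(mt)=\ell(mt,0)$. Bernoulli measures are invariant for ASEP \cite{Lig}. So at each time $s$, the function $\hat b^K_s(y)-\hat b^K_s(0)-Ky$ is a centered random walk under diffusive scaling.

\begin{lem}\label{lem:stationary}
For fixed $K$, all large $t$ and all $y\in\R$,
$$\E{\sup_{0\leq s\leq t}\big|\hat b^K_s(y)-\hat b^K_0(y)\big|}\leq C_K.$$
\end{lem}

\begin{proof}
Put $J(s)=t^{1/3}\hat b^K_s(y)$. We first show that for $r\geq1$ and $s+r\leq t$,
\begin{equation}\label{eqn:uppertail}
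\E{\exp\big\{r^{-1/3}(J(s+r)-J(s))\big\}}\leq C_K.
\end{equation}
For bounded $r$ this is clear, since heights change by at most twice a Poisson count. Let $r$ be large. Up to $O(1)$, the increment has the law of $b_r(0)-b(z)-e_m(-z,r)$, where $z=mr+O(1)$ and $b$ has independent steps of mean $m+K\delta$ and is pinned at $z$.

Choose two tents $f'$ and $f''$ with peak $z$ and with $\theta=r^{-1/3}$, such that $f'=b$ on $(-\infty,z]$ and $f''=b$ on $[z,\infty)$. Each term in the maximum defining $\langle b,w_r\rangle$ occurs in $\langle f',w_r\rangle$ or in $\langle f'',w_r\rangle$. So \eqref{eqn:onepoint} gives
$$\E{e^{\theta b_r(0)}}\leq\E{e^{2\theta\chi}}\Big(\E{e^{\theta f'_r(0)}}+\E{e^{\theta f''_r(0)}}\Big).$$
The slopes of both tents are $m+O(r^{-1/3})$. For $u$ in this range,
$$e_u(-z,r)-e_m(-z,r)=(u-m)(mr-z)+\tfrac12(u-m)^2r=O(r^{1/3}).$$
Now \eqref{eqn:uppertail} follows from Lemma \ref{lem:tent}.

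Let $\Omega=\sup_{0\leq s\leq s'\leq t}(J(s')-J(s))$. Any interval $[s,s']$ splits into at most two dyadic intervals of each length $2^j\geq1$, and at most two pieces of unit intervals. By \eqref{eqn:uppertail}, the positive part of an increment over length $2^j$ has $L^4$ norm $O(2^{j/3})$. The oscillation over a unit interval has bounded $L^4$ norm. Hence
$$\|\Omega\|_4\leq C_K\sum_{1\leq2^j\leq t}(t/2^j)^{1/4}\,2^{j/3}=O(t^{1/3}).$$
The stationary current at density $\rho$ is $\rho(1-\rho)$, so $\E{J(t)-J(0)}=K^2t^{1/3}/2+O(1)$. As $J(t)-J(0)\leq\Omega$, it follows that $\E{|J(t)-J(0)|}=O(t^{1/3})$. Finally,
$$J(t)-J(0)-\Omega\leq J(s)-J(0)\leq\Omega\quad\text{for all }s\leq t.\qedhere$$
\end{proof}

\section{One characteristic: proof of Theorem \ref{thm:2}}\label{sec:one}

The central object is the rescaled evolution of the wedge,
$$A^t(y)=\delta\,[w_t(x)+\ell(x,0)]\quad\text{at}\quad x=mt+yt^{2/3}.$$
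With this normalization, $\delta\,(f+w_t)(x)=\hat f_0(y)+A^t(y)$ for every $f$. We show that $A^t$ is tight, and then that its limit does not depend on $q$.

\subsection{Tightness}

\begin{lem}\label{lem:tight}
For every $K$ one has $\sup_y\{A^t(y)+K|y|\}\leq O_p(1)$. Moreover, $A^t$ is tight for uniform convergence on compact sets.
\end{lem}

\begin{proof}
Let $\tilde b$ have independent steps of mean $-m+K\delta$, with $\tilde b(0)=0$. Define $B^K$ like $A^t$, with $\tilde b_t$ in place of $w_t$. Then $B^K$ is a rescaled random walk with drift $K$. By Lemma \ref{lem:stationary} for the slope $-m$, after a translation, $B^K(0)=O_p(1)$. By (M1), $A^t\leq B^K$ for every $K\in\R$. This gives the first claim.

Next apply \eqref{eqn:onepoint} to $b^0$. Since $\hat b^0_t(0)=O_p(1)$ and $\hat b^0_0(y)\leq O_p(1)+|y|$, the bounds \eqref{eqn:soft} and \eqref{eqn:soft2} yield $\sup_y\{A^t(y)+2|y|\}\geq-O_p(1)$. Combine this with the first claim for $K=3$. For each $\eps>0$ we obtain an $L$ such that, for large $t$,
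\begin{equation}\label{eqn:onepointlower}
\pr{\max_{|y|\leq L}A^t(y)\geq-L}\geq1-\eps.
\end{equation}
The estimates used so far are uniform in the slope, and therefore so is $L$. Replacing $m$ by $m+r\delta$ replaces $A^t(y)$ by $A^t(y+r)+ry+r^2/2$.

Fix $R\geq L$, and use \eqref{eqn:onepointlower} with $r=0$ and with $r=\pm(R+L+1)$. We find a constant $C$ such that the following holds with probability at least $1-4\eps$. First, $A^t\leq C$ everywhere. Second, $A^t\geq-C$ at some point of $[-R,R]$, and at two points $y_\pm$ with $R+1\leq\pm y_\pm\leq R+2L+1$.

If $K$ is large, then $B^K(-R)-B^K(y)>2C$ for all $y\in[-R-2L-1,-R-1]$, with probability at least $1-\eps$. On these events $B^K-A^t$ is larger at $-R$ than at $y_-$. Now $\tilde b-w$ is nonincreasing to the left of the origin and nondecreasing to the right. So (M2) shows that $B^K-A^t$ is nondecreasing on $[-R,\infty)$. In the same way, $B^{-K}-A^t$ is nonincreasing on $(-\infty,R]$.

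Thus, with probability at least $1-6\eps$, the increments of $A^t$ on $[-R,R]$ lie between those of $B^{-K}$ and $B^K$, and $|A^t|\leq C$ at one point of this interval. Donsker's theorem gives tightness.
\end{proof}

Suppose that $f$ is a possibly random height function such that, for some constant $C$,
$$\sup_y\{\hat f_0(y)-C|y|\}\leq O_p(1)\quad\text{and}\quad\max_{|y|\leq C}\hat f_0(y)\geq-O_p(1).$$
Then Lemma \ref{lem:tight}, together with \eqref{eqn:soft}, \eqref{eqn:onepoint} and \eqref{eqn:soft2}, gives
\begin{equation}\label{eqn:var}
\big(f,\;\hat f_t(0)+o_p(1)\big)\;\law\;\big(f,\;M(\hat f_0+A^t)+o_p(1)\big),
\end{equation}
where $A^t$ is independent of $f$. In particular $\hat f_t(0)=O_p(1)$.

\subsection{The totally asymmetric case}

\begin{lem}\label{lem:tasep}
If $q=0$ then $A^t$ converges in law to $\A^{\bar m}$.
\end{lem}

\begin{proof}
Let $G(i,j)$ be the last passage time from $(1,1)$ to $(i,j)$ with independent exponential weights of mean one. In the standard coupling, $w_t(i-j)\leq-(i+j)$ exactly when $G(i,j)\leq t$. Put
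$$\gamma(i,j)=(\sqrt i+\sqrt j)^2,\qquad\varsigma(i,j)=\gamma(i,j)^{2/3}(ij)^{-1/6}.$$
We use the following case of \cite[Theorem 1.1 and its corollary for exponential weights]{DNV}. Along any sequence with $i,j\to\infty$,
\begin{equation}\label{eqn:DNV}
u\mapsto\frac{G(i_u,j)-\gamma(i_u,j)}{\varsigma(i,j)},\qquad i_u=i\,\big(1+2u\,\gamma(i,j)^{1/3}(ij)^{-1/3}\big),
\end{equation}
converges in law to $\A_2$, uniformly on compact sets.

The event $A^t(y)\leq a$ is the event $G(i,j)\leq t$, where $i-j=x=mt+yt^{2/3}$ and $i+j=\ell(x,0)-at^{1/3}$. Here $i\sim t(1+m)^2/4$ and $j\sim t(1-m)^2/4$. Taylor expansion gives
\begin{equation}\label{eqn:taylor}
\frac{t-\gamma(i,j)}{\varsigma(i,j)}\to\frac{a+y^2/2}{\alpha},\qquad\frac ij=\Big(\frac{1+m}{1-m}\Big)^2\Big(1+\frac{4y+o(1)}{1-m^2}\,\delta\Big).
\end{equation}
Take finitely many pairs $(y,a)$. The corresponding points $(i,j)$ are within $O(t^{2/3})$ of each other. Let $j'$ be the row at distance $t^{2/3}$ below the lowest of them, and project each point to $(i',j')$ with $i'=ij'/j$. By superadditivity, the homogeneity of $\gamma$, and \eqref{eqn:DNV} at $u=0$ for the remaining rectangle,
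$$G(i,j)-\gamma(i,j)\geq G(i',j')-\gamma(i',j')-O_p(t^{2/9}).$$
On the scale $\varsigma$, the two centered passage times have the same limit law. By Lemma \ref{lem:squeeze} they differ by $o_p(t^{1/3})$.

Now apply \eqref{eqn:DNV} on row $j'$, centered at the aspect ratio $(1+m)^2/(1-m)^2$. By \eqref{eqn:taylor}, the point $(i',j')$ has parameter $u\to y/\sqrt{2\alpha}$. This proves convergence of the finite dimensional laws, and Lemma \ref{lem:tight} gives tightness.
\end{proof}

\subsection{Exchanging ASEP for TASEP}
We need a classical estimate for ordered random walks.

\begin{lem}\label{lem:three}
Let $S_1,S_2,S_3$ be independent walks from $0$ with steps $\pm1$ of means $m+\delta$, $m$ and $m-\delta$. For integers $n\geq0$,
$$\pr{S_1(k)\geq S_2(k)\geq S_3(k)-2n\ \text{ for all }k\geq0}\leq C(n+1)^2\delta^3.$$
\end{lem}

\begin{proof}
Let $z_1>z_2>z_3$ be the odds of an upward step. Count the upward steps of the three walks, starting the counts at $(y_1,y_2,y_3)=(n+2,n+1,0)$. The event says that the counts never meet. By the Karlin-McGregor formula for the number of nonintersecting paths, the probability of no meeting by time $k$ is
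$$\sum_{\pi}\mathrm{sgn}(\pi)\prod_iz_i^{\,y_{\pi(i)}-y_i}\;P_{\pi,k}.$$
The sum is over permutations, and $P_{\pi,k}$ is the probability that counts started from $(y_{\pi(i)})_i$ are in strictly decreasing order at time $k$. Each $P_{\pi,k}$ tends to $1$ as $k\to\infty$. So the probability in the lemma equals $\det[z_i^{y_j}]/\prod_iz_i^{y_i}$.

The determinant is $\prod_{i<j}(z_i-z_j)=O(\delta^3)$ times the Schur polynomial $s_{(n,n,0)}(z)$. The latter is a sum of $(n+1)(n+2)/2$ monomials, each at most $z_1^nz_2^n$.
\end{proof}

For the rest of this section we fix three independent objects:
\begin{itemize}
\item a tent $f$ with slopes $m\pm\delta$, peak $z=mt$ and $f(z)=\ell(z,0)$, evolving by ASEP;
\item a tent $g$ with slopes $-m\pm\delta$, peak $0$ and $g(0)=0$, evolving by TASEP with its own clocks;
\item a height function $S$ with independent steps of mean $m$ and $S(0)=0$.
\end{itemize}
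For $0\leq s\leq t$, define
$$Y_s=\delta\,\langle f_s,-S\rangle+\delta\,M(S+g_{t-s}).$$

\begin{prop}[Exchange estimate]\label{prop:exchange}
For every smooth function $\Psi$ of compact support and all large $t$,
$$\mathbf{E}\,\Big|\,\E{\Psi(Y_t)-\Psi(Y_0)\mid f,g}\Big|\leq C_\Psi\,t^{-1/6}.$$
\end{prop}

\begin{proof}
\emph{Step 1: an integral formula.}
Let $\mu$ be the sum over $r\in2\Z$ of the laws of $S+r$. For any site $x$, the value $h(x)$ under $\mu$ is distributed by counting measure on $x+2\Z$, independently of the steps. Thus $\mu$ is invariant under flips. For a height function $h$, put
$$\Phi(h)=W(f_s,-h),\qquad\Gamma(h)=\Psi\big(\delta M(h+g_{t-s})\big)-\Psi\big(\delta M(h+g_{t-s})+2\delta\big).$$
Then $\Phi(S+r)$ is the probability over $\zeta$ that $\langle f_s,-S\rangle\leq r$. The sum over $r$ telescopes:
\begin{equation}\label{eqn:telescope}
\sum_{r\in2\Z}\Phi(S+r)\,\Gamma(S+r)=\E{\Psi(Y_s)\mid f_s,\,g_{t-s},\,S}.
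\end{equation}
Note that $0\leq\Phi\leq1$ and $\sum_r|\Gamma(S+r)|\leq\int|\Psi'|$.

\emph{Step 2: the derivative in $s$.}
For now let $f$ and $g$ use only the clocks at $|x|\leq N$, and write $Y^N_s$ for the resulting variable. We differentiate the conditional expectation of $\int\Phi\Gamma\,d\mu$ given $f$ and $g$.

Consider two height functions that differ only at $x$, one with a local maximum and one with a local minimum there. Write $\Phi_\wedge,\Phi_\vee,\Gamma_\wedge,\Gamma_\vee$ for the values at these two functions, and put $\nabla_x\Phi=\Phi_\wedge-\Phi_\vee$ and $\nabla_x\Gamma=\Gamma_\wedge-\Gamma_\vee$. Lemma \ref{lem:duality} moves the ASEP generator from $f_s$ to $-h$. Its case $q=0$ moves the TASEP generator from $g_{t-s}$ to $h$, because $\Gamma$ is a finite linear combination of the functions $\ind{h+g_{t-s}\leq a}$. So the flips at $x$ contribute, for this pair,
$$p\,(\nabla_x\Phi)\,\Gamma_\vee-q\,(\nabla_x\Phi)\,\Gamma_\wedge+\Phi_\wedge\nabla_x\Gamma=-q\,\nabla_x\Phi\,\nabla_x\Gamma+\big(\Phi_\wedge\Gamma_\wedge-\Phi_\vee\Gamma_\vee\big).$$
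Let $\eta$ be the particle configuration of $h$, that is, of $S$. The last bracket integrates to $\int\Phi\Gamma\,(\eta(x-1)-\eta(x))\,d\mu$. Sum over $x$ and use \eqref{eqn:telescope}:
\begin{align}\label{eqn:derivative}
\frac{d}{ds}\E{\Psi(Y^N_s)\mid f,g}={}&-q\sum_{|x|\leq N}\E{\int_{\wedge\text{ at }x}\nabla_x\Phi\,\nabla_x\Gamma\,d\mu\;\Big|\;f,g}\\
&+\E{\Psi(Y^N_s)\big(\eta(-N-1)-\eta(N)\big)\mid f,g}.\nonumber
\end{align}
The last term is bounded, and it tends to zero as $N\to\infty$. Indeed, $Y^N_s=Y_s$ for large $N$, and the variables $\eta(-N-1)-\eta(N)$ are bounded and orthogonal. This finishes the proof when $q=0$. Let $q>0$ and put
$$D_x=\E{\int_{\wedge\text{ at }x}|\nabla_x\Phi\,\nabla_x\Gamma|\,d\mu}.$$

Let $h$ have a local maximum at $x$, with $h(x)=f_s(x)+2n$. The list of factors in the proof of Lemma \ref{lem:duality} gives $|\nabla_x\Phi|\leq\tau^{n-1}\ind{h\geq f_s}$. Also $|\nabla_x\Gamma|\leq4\delta^2\|\Psi''\|_\infty$. Moreover, $\nabla_x\Gamma$ vanishes unless $x$ maximizes $h+g_{t-s}$ and the maximum is at least $-C/\delta$. Therefore
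\begin{equation}\label{eqn:Dx}
D_x\leq C\delta^2\sum_{n\geq0}\tau^n\,\pr{E_{x,n}\ \text{ and }\ f_s(x)+g_{t-s}(x)\geq-C/\delta-2n},
\end{equation}
where $E_{x,n}$ is the event that
$$f_s(x')-f_s(x)-2n\;\leq\;S(x')-S(x)\;\leq\;g_{t-s}(x)-g_{t-s}(x')\quad\text{for all }x'\in\Z.$$

\emph{Step 3: distant sites.}
Let $|x|>t^{3/2}$, so that $\delta|x|\geq t^{7/6}$. The sum $f_s(x)+g_{t-s}(x)$ exceeds $f(x)+g(x)$ by at most twice a Poisson variable of mean $qt$. Also, $f(x)+g(x)$ is a constant plus $O(|x|)$ independent steps, and its mean is $-2\delta|x|+O(t)$. By Hoeffding's inequality and the Poisson tail bound,
$$\pr{f_s(x)+g_{t-s}(x)\geq-\delta|x|}\leq Ce^{-c\delta^2|x|}.$$
Splitting \eqref{eqn:Dx} at $n=\delta|x|/4$ gives $D_x\leq Ce^{-c\delta^2|x|}$, uniformly in $N$ and $s$.

For each $x$, the quantity $D_x$ converges to its infinite volume version as $N\to\infty$, by bounded convergence. We may thus integrate \eqref{eqn:derivative} over $s$ and let $N\to\infty$. The quantity in the proposition is then at most $q\int_0^t\sum_xD_x\,ds$, computed for the full dynamics. The sites $|x|>t^{3/2}$ contribute $O(e^{-ct^{5/6}})$.

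\emph{Step 4: the remaining sites.}
The tents $f$ and $g$ have the same parameter $\theta=O(\delta)$. So the probability in \eqref{eqn:Dx} is at most
$$Ce^{2\theta n}\,\E{e^{\theta(f_s(x)+g_{t-s}(x))}\,\mathbf{1}_{E_{x,n}}}.$$
The event $E_{x,n}$ involves only increments. By Lemma \ref{lem:tent}, applied to $f$ and to $g$, this expectation equals $e^I\,\tilde{\mathbf{P}}(E_{x,n})$. Here $\tilde{\mathbf{P}}$ is a law under which $f_s$ and $g_{t-s}$ are independent tents with the common peak $x$, and
$$I=\int_{m-\delta}^{m+\delta}\frac{f(z)+e_u(x-z,s)+e_{-u}(x,t-s)}{1-u^2}\,du=\int_{m-\delta}^{m+\delta}\frac{\frac12(u-m)^2t+O(1)}{1-u^2}\,du=O(1).$$
Under $\tilde{\mathbf{P}}$ the two sides of $x$ are independent. Read rightwards from $x$, the paths $-g_{t-s}$, $S$ and $f_s$ have drifts $m+\delta$, $m$ and $m-\delta$. Read leftwards, they have drifts $-m+\delta$, $-m$ and $-m-\delta$. Lemma \ref{lem:three} gives $\tilde{\mathbf{P}}(E_{x,n})\leq C(n+1)^4\delta^6$.

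For large $t$ we have $\tau e^{2\theta}\leq\sqrt\tau<1$, and so $D_x\leq C\delta^8$. The sites $|x|\leq t^{3/2}$ therefore contribute at most $C\,t\cdot t^{3/2}\cdot t^{-8/3}=Ct^{-1/6}$.
\end{proof}

\subsection{Identification of the limit}
Let $\Cz$ be the separable Banach space of continuous functions with $u(y)=o(|y|)$ at infinity, with the norm $\sup_y|u(y)|/(1+|y|)$. Let $\T=\{u-|\cdot|:u\in\Cz\}$, with the same metric. The functional $M$ is continuous on $\T$.

By Donsker's theorem and Kolmogorov's maximal inequality, our centered rescaled walks converge in $\Cz$ to a two-sided Brownian motion $B$ of variance $1-\bar m^2$. The support of $B$ is $\{u\in\Cz:u(0)=0\}$.

\begin{prop}\label{prop:airy}
For every $q\geq0$, $A^t$ converges in law to $\A^{\bar m}$, uniformly on compact sets.
\end{prop}

\begin{proof}
We first check that $\hat f_t$ is tight in $\T$. Couple $b^1$ and $b^{-1}$ so that $b^1-b^{-1}$ is nondecreasing, and realize $f$ as $\min(b^1,b^{-1})$. By (M2), the increments of $f_t$ lie between those of $b^{-1}_t$ and $b^1_t$. By (M1) and (M2),
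$$0\leq\hat b^{\mp1}_t(y)-\hat f_t(y)\leq\hat b^{\mp1}_t(0)-\hat f_t(0)\quad\text{for }\pm y\geq0.$$
The right side is $O_p(1)$ by \eqref{eqn:var}. Tightness follows.

Pass to a subsequence along which $A^t\to A$ and $(\hat f_0,\hat f_t)\to(U,H)$ in law. We may assume that the same pair for $q=0$ converges too, say to $(U,H')$. Here $U$ has the law of $B-|\cdot|$. By \eqref{eqn:var} and Lemma \ref{lem:tasep},
\begin{equation}\label{eqn:UH}
(U,H(0))\law(U,M(U+A)),\qquad(U,H'(0))\law(U,M(U+\A^{\bar m})),
\end{equation}
with $A$ and $\A^{\bar m}$ independent of $U$.

By \eqref{eqn:soft2}, $Y_0=\delta M(f-S)+\delta M(S+g_t)+o_p(1)$. The joint law of this main term with $(f,g)$ does not involve $q$. Similarly, $Y_t$ converges in law to $M(H-B)+M(B+V)$. Here $B$ and $V$ are the limits of $S(x)-mx$ and $g(x)+mx$, the law of $V$ is that of $B-|\cdot|$, and $(U,H)$, $B$, $V$ are independent. Apply Proposition \ref{prop:exchange} for our $q$ and for $q=0$. It gives
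$$\big(U,V,M(H-B)+M(B+V)\big)\law\big(U,V,M(H'-B)+M(B+V)\big).$$
Condition on $V=v$. The resulting laws are continuous in $v$, and adding a constant to $v$ shifts both equally. Hence, for every $v\in\T$,
\begin{equation}\label{eqn:everyv}
\big(U,M(H-B)+M(B+v)\big)\law\big(U,M(H'-B)+M(B+v)\big).
\end{equation}

We now remove $B$. Let $\bar\mu$ be the measure on $\Cz$ obtained by integrating the law of $B+r$ over $r\in\R$. Fix a Borel set $E\subset\T$. Define $\lambda(du)=\pr{U\in E,\,H\leq u}\,\bar\mu(du)$, and define $\lambda'$ likewise with $H'$. The inequalities $H\leq B+r\leq-v$ say that $M(H-B)\leq r\leq-M(B+v)$. So
$$\lambda\{u\leq-v\}=\E{\ind{U\in E}\big(M(H-B)+M(B+v)\big)_-},$$
where $(\cdot)_-$ is the negative part. By \eqref{eqn:everyv}, $\lambda$ and $\lambda'$ agree on these sets. The common value is at most $\E{(H'(0)+v(0))_-}$. This is finite because, by \eqref{eqn:UH}, $H'(0)$ stochastically dominates $\A^{\bar m}(0)$, a multiple of a GUE Tracy-Widom variable.

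The sets $\{u\leq-v\}$, $v\in\T$, are closed under intersection, and an increasing sequence of them exhausts $\Cz$. They generate the Borel sets, since $u(y_0)=\lim_nM(u+v_{n,y_0})$ for
$$v_{n,y_0}(y)=-|y-y_0|-n\min(|y-y_0|,1).$$
Therefore $\lambda=\lambda'$.

Comparing densities, for almost every path $u$ of $B$ the variables $M(H-u)$ and $M(H'-u)$ have the same law on the event $\{U\in E\}$. By continuity this holds for all $u\in\Cz$ with $u(0)=0$. Take $u(y)=n\min(|y|,1)$ and let $n\to\infty$. As $E$ is arbitrary, we get $(U,H(0))\law(U,H'(0))$.

Return to \eqref{eqn:UH} and condition on $U$. By continuity again, $M(v+A)\law M(v+\A^{\bar m})$ for every $v\in\T$. Take $v=\max_i(v_{n,y_i}-a_i)$ and let $n\to\infty$. Then $\max_i\{A(y_i)-a_i\}$ and $\max_i\{\A^{\bar m}(y_i)-a_i\}$ have the same law. So $A$ and $\A^{\bar m}$ have the same finite dimensional laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
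By \eqref{eqn:var} it suffices to consider $M(\hat\phi_0+A^t)$. By Lemma \ref{lem:tight} its maximizers are $O_p(1)$. By Proposition \ref{prop:airy} and Skorokhod's theorem we may assume that $A^t\to\A^{\bar m}$ locally uniformly. The hypograph convergence of $\hat\phi_0$ then gives $M(\hat\phi_0+A^t)\to M(\psi+\A^{\bar m})$ in probability.
\end{proof}

\section{Several characteristics: proofs of Theorems \ref{thm:1}, \ref{thm:3} and \ref{thm:4}}\label{sec:several}

We prove Theorem \ref{thm:3} first, then Theorem \ref{thm:4}, and finally Theorem \ref{thm:1}.

We shall move the observation point several times. Let $T=t-o(t)$ and $x_1=m(t-T)+o(t^{2/3})$. If $\phi$ is admissible for the time $t$, then $\phi(x_1+\cdot)-\ell(x_1,T)$ is admissible for the time $T$, with the same slope and profile. This is immediate from \eqref{eqn:hat}. We call it \emph{recentering}. In particular, $\hat\phi_T(y)$ has the limit law of Theorem \ref{thm:2} whenever $y\to0$.

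\subsection{Proof of Theorem \ref{thm:3}}
In the next two lemmas, $\phi$ is admissible with slope $m$.

\begin{lem}[Slow decorrelation]\label{lem:slow}
Let $r\to\infty$ with $r=o(t)$, and let $|x|\leq r^{2/3}$. Then
$$\delta\,(\phi_t(x)-mx)=\hat\phi_{t-r}(0)+o_p(1).$$
Consequently, $\phi_t(x)=\phi_t(0)+mx+o_p(t^{1/3})$ for every $x=o(t^{2/3})$.
\end{lem}

\begin{proof}
Let $z=mr$. We have $\phi_{t-r}\geq\phi_{t-r}(z)-|\cdot-z|$. Run both sides for the remaining time $r$. The wedge $-|\cdot-z|$ reaches a height at $x$ that has the law of $w_r(z-x)$. By Lemma \ref{lem:tight}, this is $mx-\ell(z,t-r)+O_p(r^{1/3})$. So (M1) gives
$$\delta\,(\phi_t(x)-mx)\geq\hat\phi_{t-r}(0)-o_p(1).$$
By recentering, both sides have the same limit law. Apply Lemma \ref{lem:squeeze}. For the last claim, use the same $r$ for the sites $x$ and $0$.
\end{proof}

\begin{lem}[Localization lemma]\label{lem:tube}
Let $L=L(t)\to\infty$. Let $\omega$ and $\omega'$ be two families of ASEP clocks, on one probability space, that agree in the tube
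$$\big\{(x,s):0\leq s\leq t,\ |x-m(t-s)|\leq Lt^{2/3}\big\}.$$
Then $\phi_t(0;\omega)-\phi_t(0;\omega')=o_p(t^{1/3})$.
\end{lem}

\begin{proof}
Take $b^{-1},b^0,b^1$ independent of $(\omega,\omega')$. With $D=Lt^{1/3}/4$, define the barriers
$$f=\min\big(\phi,\;b^1+2D,\;b^{-1}+2D\big),\qquad f'=\max\big(\phi,\;b^0-D\big).$$
Then $f\leq\phi\leq f'$. Let $f$ evolve by $\omega$ and let $f'$ evolve by $\omega'$.

On any fixed interval, $\hat f_0=\hat\phi_0$ with probability tending to one. The maximizers of $\hat\phi_0+A^t$ are $O_p(1)$, and $M(\hat b^0_0+A^t)-L/4\to-\infty$ in probability. So, with probability tending to one,
$$M(\hat f_0+A^t)=M(\hat\phi_0+A^t)=M(\hat f'_0+A^t).$$
By \eqref{eqn:var}, all three initial data lead to the same limit law. Now (M1) and Lemma \ref{lem:squeeze} give
\begin{equation}\label{eqn:barriers}
f_t(0)=\phi_t(0;\omega)+o_p(t^{1/3}),\qquad f'_t(0)=\phi_t(0;\omega')+o_p(t^{1/3}).
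\end{equation}

Next we compare $f$ and $f'$ on the walls of the tube. By Lemma \ref{lem:stationary}, under either family of clocks, $\hat b^K_s(\pm L)=\pm KL+O_p(\sqrt L)$ uniformly in $s\leq t$. By (M1), uniformly in $s\leq t$,
\begin{align*}
\hat f_s(\pm L)&\leq\hat b^{\mp1}_s(\pm L;\omega)+L/2=-L/2+O_p(\sqrt L),\\
\hat f'_s(\pm L)&\geq\hat b^0_s(\pm L;\omega')-L/4=-L/4+O_p(\sqrt L).
\end{align*}
Thus, with probability tending to one, $f_s\leq f'_s$ within distance $2$ of both walls at all times $s\leq t$.

On this event the inequality holds in the whole tube. Indeed, it holds at time zero, and it holds at every site that enters the tube. A first violation would have to be created by one of the finitely many rings inside the tube. But such a ring applies the same monotone update to both functions, and their values at the neighbouring sites are ordered.

So $f_t(0)\leq f'_t(0)$ with probability tending to one. By \eqref{eqn:barriers}, $\phi_t(0;\omega)\leq\phi_t(0;\omega')+o_p(t^{1/3})$. Exchanging $\omega$ and $\omega'$ completes the proof.
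\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{thm:3}]
We may assume $k\geq2$. Define $L\to\infty$ by $3L^2=t^{1/3}\min_{i\neq j}|m_i-m_j|$, and put $T=t-t/L$. Up to time $T$, the characteristics $x=m_i(t-s)$ are at least $3Lt^{2/3}$ apart. So the tubes of half-width $Lt^{2/3}$ around them are disjoint up to time $T$.

Let $\omega^i$ consist of the true clocks in the $i$th of these tubes, and of fresh clocks elsewhere, chosen independently for each $i$. Then $\omega^1,\ldots,\omega^k$ are independent families of ASEP clocks. Rescale $\phi^i$ with the slope $m_i$. By Lemma \ref{lem:slow}, and then by Lemma \ref{lem:tube} recentered to time $T$,
$$\delta\,\phi^i_t(0)=\hat\phi^i_T(0)+o_p(1)=\hat\phi^i_T(0;\omega^i)+o_p(1).$$
The variables $\hat\phi^i_T(0;\omega^i)$ are independent. Their limit laws are given by Theorem \ref{thm:2}.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm:3}]
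By Lemma \ref{lem:slow}, we must show that $h_t(x)=\max_i\{\phi^i_t(x)+c_i\}+o_p(t^{1/3})$. Recentering at $x$ only changes the constants $c_i$, so we may take $x=0$. We may also assume that $\max_ic_i=0$ and, along a subsequence, that $\delta c_i\to\bar c_i\in[-\infty,0]$.

Let $\Xi_1,\ldots,\Xi_k$ be the independent limits from part (1). By (M1),
\begin{equation}\label{eqn:envelope}
\delta\,h_t(0)\geq\delta\max_i\{\phi^i_t(0)+c_i\}.
\end{equation}
The right side converges in law to $\Xi=\max_i\{\Xi_i+\bar c_i\}$.

In the other direction, \eqref{eqn:onepoint} shows that $h_t(0)$ is stochastically smaller than $\langle h_0,w_t\rangle$. Use \eqref{eqn:soft}, and then \eqref{eqn:soft2} for each $i$ with $x_0=m_it$:
\begin{align*}
\langle h_0,w_t\rangle&\leq\max_i\,\max_{x}\big\{\phi^i(x)+c_i+w_t(x)+2\zeta_x\big\}\\
&=\max_i\big\{M(\phi^i+w_t)+c_i\big\}+o_p(t^{1/3}).
\end{align*}
By (M1), the variables $M(\phi^i+w_t)$ are monotone functions of the clocks, all in the same direction. Harris' inequality for Poisson processes gives, for every $a$,
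$$\pr{\max_i\{M(\phi^i+w_t)+c_i\}\leq at^{1/3}}\geq\prod_i\pr{M(\phi^i+w_t)+c_i\leq at^{1/3}}.$$
By the proof of Theorem \ref{thm:2}, $\delta M(\phi^i+w_t)$ converges in law to $\Xi_i$. Hence $\liminf\pr{\delta h_t(0)\leq a}\geq\pr{\Xi<a}$.

So both sides of \eqref{eqn:envelope} converge in law to $\Xi$. Lemma \ref{lem:squeeze} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4}}\label{sec:thm4}
Let $h_0$ be the height function of the initial configuration, with $h_0(0)=0$. Then $h_t(x)=-2N_t(x)-x$. Put $m_\pm=2\rho_\pm-1$ and $\bar h=-\frac12(1+m_-m_+)t$. Since $\bar h+\nu t=-2\nshk$,
\begin{equation}\label{eqn:Nh}
N_t(\nu t+x)=\nshk-\tfrac12\big(h_t(\nu t+x)-\bar h+x\big).
\end{equation}
By passing to subsequences we may assume that $\rho_\pm$ converge.

Let $h^-$ be obtained from $h_0$ by emptying all sites $x\geq0$, and $h^+$ by filling all sites $x<0$, with $h^\pm(0)=0$. Then $h_0=\max(h^-,h^+)$. Put $\phi^\pm=h^\pm(\nu t+\cdot)-\bar h$. Rescaled with the slopes $m_\pm$, these functions are
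$$\hat\phi^\pm_0(y)=\delta\,\big(h^\pm(x)-m_\pm x\big)\quad\text{at}\quad x=\pm(\rho_+-\rho_-)t+yt^{2/3}.$$
By \eqref{eqn:ID} this is at most $o(1)(1+|y|)$. Since $\beta\to\infty$, for bounded $y$ the point $x$ eventually lies on the side where $h^\pm=h_0$. So $\phi^\pm$ are admissible with profile $0$.

Define $\xi_\pm=\delta\,\phi^\pm_t(0)/(2\sigma_\pm)$. By part (1) of Theorem \ref{thm:3} and \eqref{eqn:GOE}, they converge to independent GOE Tracy-Widom variables. Part (2) and \eqref{eqn:Nh} give \eqref{eqn:count}.

We turn to the second class particle. Changing one site changes all heights by at most $2$, so we may assume that the origin is empty in $h_0$. We claim that for every site $x$ and every integer $n\geq1$,
\begin{equation}\label{eqn:rank}
\begin{aligned}
\pr{Q_t\geq x,\ h^+_t(x)-h^-_t(x)\geq2n}&\leq\tau^n/(1-\tau),\\
\pr{Q_t<x,\ h^-_t(x)-h^+_t(x)\geq2n}&\leq\tau^n/(1-\tau).
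\end{aligned}
\end{equation}

Let $h'(x)=h_0(x)+2\cdot\ind{x>0}$, which has a particle at the origin. Call the particles of $h'_s$ that are absent from $h^-_s$ discrepancies. The particle $Q$ is one of them. It starts as the leftmost one, and it has the lowest priority among them. Let $R_s$ be the number of discrepancies to the left of $Q_s$.

A ring between two adjacent discrepancies does not affect $(h^-_s,h'_s)$. So, given the whole path of this pair, $R_s$ is a Markov chain on $\{0,1,\ldots\}$ with time dependent rates. While the discrepancies of ranks $j$ and $j+1$ are adjacent, it jumps from $j$ to $j+1$ at rate $q$ and back at rate $p$. The measure $j\mapsto\tau^j$ is reversible for each of these moves, and it dominates the law of $R_0=0$. Thus $\pr{R_t=j}\leq\tau^j$.

The number of discrepancies at sites less than $x$ is $(h'_t(x)-h^-_t(x))/2$. By (M1) this is at least $(h^+_t(x)-h^-_t(x))/2$. So the first event in \eqref{eqn:rank} implies $R_t\geq n$, which proves the first bound. The second is symmetric: compare $h_0$ with the configuration in which all sites $x\leq0$ are filled, and count ranks from the right.

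Now fix $y\in\R$ and put $x=yt^{1/3}/(\rho_+-\rho_-)$. This is $o(t^{2/3})$ because $\beta\to\infty$. Write $Z=\sigma_-\xi_--\sigma_+\xi_+$. By Lemma \ref{lem:slow},
$$h^+_t(\nu t+x)-h^-_t(\nu t+x)=2t^{1/3}\big(y-Z+o_p(1)\big).$$
Let $\hat Q$ be the left side of \eqref{eqn:second}. By \eqref{eqn:rank}, for every $\eps>0$,
$$\pr{\hat Q\geq y,\ Z\leq y-\eps}\to0\qquad\text{and}\qquad\pr{\hat Q<y,\ Z\geq y+\eps}\to0.$$
Since $Z$ is tight, using a finite grid of values of $y$ gives $\hat Q-Z=o_p(1)$. This proves Theorem \ref{thm:4}. \qed

\subsection{Proof of Theorem \ref{thm:1}}
The event $X_t(\nshk)\geq\nu t-at^{1/3}$ is the event $N_t(\nu t-at^{1/3})\geq\nshk$.

Suppose that $\beta\to\infty$. By \eqref{eqn:count}, this event takes the form $\max_\pm\{\sigma_\pm\xi_\pm-\rho_\pm a\}\leq o_p(1)$. Since $F_1$ is continuous, the product law follows.

Suppose instead that $\beta$ does not tend to infinity. Along a subsequence, $t^{1/3}(\rho_+-\rho_-)\to d<\infty$ and $\rho_\pm\to\rho$. Then $h_0(\nu t+\cdot)-\bar h$ is admissible with slope $m=-\nu\to2\rho-1$ and profile $d|y|-d^2/2$. By Theorem \ref{thm:2}, Lemma \ref{lem:slow} and \eqref{eqn:Nh}, the probability of our event tends to
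$$\pr{\max(\Xi_-,\Xi_+)\leq r},\quad\text{where}\quad r=2\rho a,\quad\Xi_\pm=\max_y\big\{\A^{\bar m}(y)\pm dy-d^2/2\big\}.$$
By the stationarity of $\A_2$, each $\Xi_\pm$ has the law \eqref{eqn:GOE}. So the product in Theorem \ref{thm:1} tends to $\pr{\Xi_+\leq r}^2$. The difference of the two limits is
\begin{equation}\label{eqn:gap}
\pr{\min(\Xi_-,\Xi_+)>r}-\pr{\Xi_+>r}^2.
\end{equation}
The upper tails of the GOE and GUE Tracy-Widom laws at $s$ are $\exp\{-(\frac23+o(1))s^{3/2}\}$ and $\exp\{-(\frac43+o(1))s^{3/2}\}$, respectively \cite{RRV}. Both $\Xi_\pm$ are at least $\alpha\A_2(0)-d^2/2$, and $\A_2(0)$ has the GUE law. As $r\to\infty$, the first term of \eqref{eqn:gap} is therefore at least $\exp\{-(\frac43+o(1))(r/\alpha)^{3/2}\}$. The second is $\exp\{-(\frac83+o(1))(r/\alpha)^{3/2}\}$. So \eqref{eqn:gap} is positive for large $a$, and the product law fails. This completes the proof of Theorem \ref{thm:1}. \qed

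\end{document}
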